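\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calL}{\mathcal L}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calF}{\mathcal F}
\newcommand{\rmK}{\mathrm K}
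\newcommand{\rmH}{\mathrm H}
\newcommand{\rma}{\mathrm a}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmo}{\mathrm o}
\newcommand{\rmQ}{\mathrm Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\red}{red}

\title[Nearly Gorenstein blow-up algebras]{Nearly Gorenstein blow-up algebras\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the Goto-Shimoda theorem for the nearly Gorenstein property. For an ideal of height at least two in a Cohen-Macaulay local ring, the base ring and the associated graded ring are nearly Gorenstein whenever the Rees algebra is. This answers a question of Endo and Yoshida. Over a Gorenstein base ring we characterize when the Rees algebra, the extended Rees algebra, and the associated graded ring are nearly Gorenstein, with no bound on the dimension or the reduction number. In a $d$-dimensional regular local ring, such an ideal has order $d-2$ or $d$ if its Rees algebra is nearly Gorenstein but not Gorenstein. We also extend the Endo-Yoshida classification for Rees algebras to two-dimensional Gorenstein local rings and to three-dimensional regular local rings.
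\end{abstract}

\maketitle

\section{Introduction}

This paper asks when the blow-up algebras of an ideal are nearly Gorenstein. Let $(A,\m)$ be a Cohen-Macaulay local ring with a canonical module, and let $I\ne A$ be an ideal of height at least two. The algebras in question are the Rees algebra $\calR(I)=A[It]$, the extended Rees algebra $\calR'(I)=A[It,t^{-1}]$, and the associated graded ring $G(I)$. By the theorem of Goto and Shimoda \cite{GS}, as generalized by Ikeda \cite{Ikeda}, the ring $\calR(I)$ is Gorenstein exactly when $G(I)$ is Gorenstein with $a$-invariant $-2$. Herzog, Hibi, and Stamate \cite{HHS} call a Cohen-Macaulay local ring nearly Gorenstein if the trace of its canonical module contains the maximal ideal.

Endo and Yoshida \cite{EY} recently brought these two subjects together. They showed that if $\calR(I)$ is nearly Gorenstein, then $\rma(G(I))\in\{-1,-2,-3\}$, that $A$ is nearly Gorenstein in the last two cases, and that $I=\m$ in the last one (\cite[Theorem 2.10]{EY}). They gave criteria for all three algebras when $A$ is Gorenstein and $I$ is $\m$-primary of reduction number at most one (\cite[Propositions 3.3, 3.6, and 4.3]{EY}). Their first main theorem concerns a two-dimensional regular local ring with infinite residue field. There, the non-parameter $\m$-primary ideals with nearly Gorenstein Rees algebra are the ideals $(x^2,xy,y^{n+1})$, where $\m=(x,y)$ and $n\ge1$ (\cite[Theorem 1.2]{EY}). In search of a Goto-Shimoda theorem in this context, they posed the following question.

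\begin{ques}[{\cite[Question 1.1 (1)]{EY}}]\label{ques}
For an $\m$-primary ideal $I$, does the nearly Gorenstein property pass from $\calR(I)$ to $G(I)$?
\end{ques}

Our aim is to prove such a Goto-Shimoda theorem, and to use it to carry the classification beyond two-dimensional regular local rings.

We describe the results section by section. In Section 2 we compare the canonical traces of $\calR(I)$ and $\calR'(I)$. This settles Question \ref{ques}, also for ideals that are not $\m$-primary.

\begin{thm}[Theorem \ref{descent}]
Let $A$ be a Cohen-Macaulay local ring with a canonical module, and let $I\ne A$ be an ideal with $\height I\ge2$. If $\calR(I)$ is nearly Gorenstein, then so are $A$ and $G(I)$.
\end{thm}

Sections 3 and 4 contain the main result.

\begin{thm}[Theorems \ref{ext} and \ref{GS}]\label{main}
Let $(A,\m)$ be a Gorenstein local ring and $I\ne A$ an ideal with $\height I\ge2$. Then $\calR'(I)$ is nearly Gorenstein if and only if $G(I)$ is. Moreover, the following conditions are equivalent.
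\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein.
\item[$(2)$] $G(I)$ is nearly Gorenstein, and one of the following holds, where $a=\rma(G(I))$ and $\fka=(0):_A[\rmK_{G(I)}]_{-a}$.
\begin{itemize}
\item[$(\mathrm i)$] $a=-1$ and $\fka=\m$.
\item[$(\mathrm{ii})$] $a=-2$ and $\m\fka\subseteq I$.
\item[$(\mathrm{iii})$] $a=-3$ and $I=\m$.
\end{itemize}
\end{itemize}
\end{thm}

Theorem \ref{ext} also expresses the nearly Gorenstein property of $G(I)$ in terms of ideals of $A$. In particular, this property forces $I$ to have a reduction of the form $\fka\fkb$ with $\m\subseteq\fka+\fkb$. The key point is that the closed fiber of the blow-up is connected, so that a single degree of the canonical module accounts for the degree one part of the trace along the whole fiber. Related ideas appear for graded algebras over a field in \cite{Miyashita, OWY}, and for lattice polytopes in the Minkowski decomposition of \cite{HKMM}. For $I=\m$ we obtain a criterion over every Cohen-Macaulay base ring (Theorem \ref{maxideal}). In dimension two we classify the ideals with nearly Gorenstein Rees algebra over every Gorenstein local ring, and the integrally closed ones over every Cohen-Macaulay local ring (Theorem \ref{dim2}).

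Section 5 treats regular local rings.

\begin{thm}[Theorems \ref{order} and \ref{dim3}, Proposition \ref{family}]
Let $(A,\m)$ be a regular local ring of dimension $d$, and let $I\ne A$ be an ideal with $\height I\ge2$.
\begin{itemize}
\item[$(1)$] If $\calR(I)$ is nearly Gorenstein but not Gorenstein, then $\m(I:\m)$ is a reduction of $I$, and $\rmo(I)\in\{d-2,d\}$.
\item[$(2)$] Let $I=f\m^{\ell-s}+\m^n$, where $1\le s=\rmo(f)<\ell<n$. Then $\calR(I)$ is nearly Gorenstein but not Gorenstein if and only if $\ell\in\{d-2,d\}$.
\item[$(3)$] Suppose that $d=3$, that $A/\m$ is infinite, and that $I$ is $\m$-primary. Then $\calR(I)$ is nearly Gorenstein but not Gorenstein if and only if either $I=\m$, or $I=\m J$ for an $\m$-primary ideal $J$ such that $\calR(J)$ is Gorenstein, $\rmo(J)=2$, and $\m J=xJ+(f,g)\m$ for some $x\in\m$ and $f,g\in J$.
\end{itemize}
\end{thm}

For $d=2$, the ideals in $(2)$ with $\ell=2$, together with $\m^2$, are those of \cite[Theorem 1.2]{EY}. Two points that we leave open are recorded in Remark \ref{open}.

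We use the following notation. Colons without a subscript are taken in $A$, and $I^n=A$ for $n\le0$. We write $\rmQ(A)$ for the total ring of fractions, $\rme(A)$ for the multiplicity, $\ell_A(-)$ for the length, and $\mu_A(-)$ for the minimal number of generators. The order of $I$ is $\rmo(I)=\max\{n\mid I\subseteq\m^n\}$. A sheaf is called {\it acyclic} if all of its higher cohomology vanishes.

\section{Preliminaries}

For a module $M$ over a ring $S$, the {\it trace} $\tr(M)$ is the sum of the images of all $S$-linear maps $M\to S$.

\begin{defn}[{\cite[Definition 2.2]{HHS}, \cite[Definition 2.3]{EY}}]
Let $S$ be a local ring, or a $\mathbb Z$-graded ring with a unique graded maximal ideal. We call $S$ {\it nearly Gorenstein} if it is Cohen-Macaulay, has a (graded) canonical module $\rmK_S$, and $\tr(\rmK_S)$ contains the (graded) maximal ideal.
\end{defn}

The ideal $\tr(\rmK_S)$ defines the non-Gorenstein locus of $S$ (\cite[Lemma 2.1]{HHS}). In the graded case, the property can be checked after localizing at the graded maximal ideal.

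\begin{fact}[{\cite[Proposition 2.3]{HHS}, \cite[Theorem 1.2 and Lemma 3.2]{DKT}}]\label{dkt}
Let $S$ be a Cohen-Macaulay local ring with a canonical module, and let $x$ be a non-zerodivisor in the maximal ideal. Then the image of $\tr(\rmK_S)$ in $S/xS$ is contained in $\tr(\rmK_{S/xS})$. If $x\in\tr(\rmK_S)$ and $S/xS$ is nearly Gorenstein, then $S$ is nearly Gorenstein.
\end{fact}

\begin{setup}\label{setup}
For the rest of the paper, $(A,\m)$ is a $d$-dimensional Cohen-Macaulay local ring with residue field $k$ and canonical module $\rmK_A$, and $I\ne A$ is an ideal with $\height I\ge2$. We set
$$
\calR=\calR(I),\qquad \calR'=\calR'(I),\qquad G=G(I)=\calR'/t^{-1}\calR',\qquad a=\rma(G).
$$
Let $X=\Proj\calR$, let $X_0=\Proj G/\m G$ be its closed fiber, and let $\omega_X$ be the canonical sheaf of $X$ determined by $\rmK_A$. We identify $\calO_X(1)$ with $I\calO_X$.
\end{setup}

Every closed point of $X$ lies in $X_0$. An ideal $\fkc\subseteq I$ is a reduction of $I$ if and only if $\fkc\calO_X=\calO_X(1)$.

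\begin{fact}[{\cite{TI}, \cite[Section 4]{Lipman}; see also \cite[Section 2.5]{HS}}]\label{cm}
The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR$ is Cohen-Macaulay.
\item[$(2)$] $G$ is Cohen-Macaulay and $a<0$.
\item[$(3)$] $X$ is Cohen-Macaulay, and for all $n\ge0$ the sheaves $\calO_X(n)$ and $\omega_X(n+1)$ are acyclic and $\Gamma(X,\calO_X(n))=I^n$.
\end{itemize}
Under these conditions $\omega_X$ is acyclic as well.
\end{fact}

Suppose that $I$ has a parameter ideal $Q$ as a reduction. If $I^2=QI$, then $G$ is Cohen-Macaulay (\cite{VV}). If $G$ is Cohen-Macaulay, then $a=\red_Q(I)-d$, where $\red_Q(I)$ is the reduction number (see \cite[Lemma 2.7]{EY}).

If any one of $\calR$, $\calR'$, $G$ is nearly Gorenstein, then $G$ is Cohen-Macaulay. We therefore assume, until the end of Section 4, that {\it $G$ is Cohen-Macaulay}. Then $\calR'$ is Cohen-Macaulay too.

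\begin{fact}[{\cite[Section 2]{GI}, \cite[Section 2.6]{HS}, \cite[Section 3]{Iai}}]\label{filtration}
There is a descending chain $\{\omega_n\}_{n\in\mathbb Z}$ of submodules of $\rmK_A$, with $I\omega_n\subseteq\omega_{n+1}$, such that
$$
\rmK_{\calR'}=\bigoplus_{n\in\mathbb Z}\omega_nt^n,\qquad
\rmK_{\calR}=\bigoplus_{n\ge1}\omega_nt^n,\qquad
[\rmK_G]_n=\omega_{n-1}/\omega_n .
$$
One has $\omega_n=\rmK_A$ if and only if $n<-a$. The sheaf associated with $\rmK_\calR$ is $\omega_X$.
\end{fact}

\begin{lem}\label{sections}
The following assertions hold.
\begin{itemize}
\item[$(1)$] $\Gamma(X,\calO_X(n))=I^n$ and $\Gamma(X,\omega_X(n))=\omega_n$ for all $n\in\mathbb Z$.
\item[$(2)$] $X_0$ is connected.
\item[$(3)$] If $\fkc\supseteq I$ is an ideal and $\fkc\calO_X$ is invertible, then $\Gamma(X,(\fkc\calO_X)^{-1}(n))=I^n:\fkc$ for all $n\in\mathbb Z$. In particular, $I^n:I=I^{n-1}$.
\end{itemize}
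\end{lem}

\begin{proof}
$(1)$ We have $\calR'/(It)\calR'=(A/I)[t^{-1}]$. Hence $(It)\calR'$ has grade at least two on the maximal Cohen-Macaulay modules $\calR'$ and $\rmK_{\calR'}$. Each of them is therefore the module of its sections over $\Spec\calR'\setminus \mathrm V(It)$. Since $\calR'_{ft}=\calR_{ft}$ for $f\in I$, this is the assertion.

$(2)$ As $\Gamma(X,\calO_X)=A$, this is Zariski's connectedness theorem (\cite[III, Corollary 11.3]{Hartshorne}).

$(3)$ By $(1)$, the module of sections is $I^n:_{\rmQ(A)}\fkc$. It is contained in $A$, because $I$ has grade at least two.
\end{proof}

For $n\in\mathbb Z$, we set
$$
L_n=\{\varphi\in\Hom_A(\rmK_A,A)\mid \varphi(\omega_j)\subseteq I^{j+n}\text{ for all }j\in\mathbb Z\},
$$
and we write $L_n\omega_j$ for the ideal $\sum_{\varphi\in L_n}\varphi(\omega_j)$. Inverting $t^{-1}$, we see that the homogeneous maps $\rmK_{\calR'}\to\calR'$ of degree $n$ are the maps $\varphi t^n$ with $\varphi\in L_n$. By Lemma \ref{sections} (1), they correspond bijectively to the maps $\omega_X\to\calO_X(n)$. Thus
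$$
L_n=\Hom_{\calO_X}(\omega_X,\calO_X(n)),
$$
and the inclusions defining $L_n$ need only be checked for $j\gg0$.

\begin{prop}\label{traces}
One has $\tr(\rmK_{\calR'})=\sum_{j,n\in\mathbb Z}L_n\omega_jt^{j+n}$. If $\calR$ is Cohen-Macaulay, then $\tr(\rmK_\calR)$ is the part of this sum with $j\ge1$ and $n\ge-1$. In that case $\tr(\rmK_\calR)\subseteq\tr(\rmK_{\calR'})$, and
$$
[\tr(\rmK_\calR)]_0=L_{-1}\omega_1,\qquad
[\tr(\rmK_\calR)]_1=(L_0\omega_1+L_{-1}\omega_2)t .
$$
\end{prop}

\begin{proof}
The first formula follows from the preceding discussion. Let $\calR$ be Cohen-Macaulay. A homogeneous map $\rmK_\calR\to\calR$ of degree $n$ induces a map $\omega_X\to\calO_X(n)$. It is therefore the restriction of $\varphi t^n$ for some $\varphi\in L_n$. If $n\le-2$, then $\varphi(\omega_1)=(0)$ because $\calR_{n+1}=(0)$. Since $\omega_1\supseteq I\omega_0=I\rmK_A$, this gives $\varphi=0$. If $n\ge-1$, then $\varphi t^n$ maps $\rmK_\calR$ into $\calR$ for every $\varphi\in L_n$.
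\end{proof}

We can already answer Question \ref{ques}.

\begin{thm}\label{descent}
If $\calR(I)$ is nearly Gorenstein, then so are $A$ and $G(I)$.
\end{thm}

\begin{proof}
By Proposition \ref{traces}, we have $\m\subseteq L_{-1}\omega_1\subseteq\tr(\rmK_A)$, and $\tr(\rmK_{\calR'})$ contains $\m$ and $It$. The images of $\m$ and $It$ generate the graded maximal ideal of $G$, and they lie in $\tr(\rmK_G)$ by Fact \ref{dkt}.
\end{proof}

\begin{rem}
The assumption $\height I\ge2$ is needed. For $I=(xz,yz)$ in $A=k[[x,y,z,w]]$, the ring $\calR(I)\cong A[U,V]/(xV-yU)$ is Gorenstein. But $G(I)\cong A[U,V]/(xV-yU,xz,yz)$ fails to be Gorenstein at the non-maximal prime $(x,y,z,U,V)$, where its defining ideal has height two and three minimal generators.
\end{rem}

\section{Nearly Gorenstein extended Rees algebras}

Most of what follows rests on the next lemma, in which $A$ need not be Gorenstein.

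\begin{lem}\label{key}
Assume that $G$ is nearly Gorenstein but not Gorenstein. Then there is an integer $i$ with the following properties.
\begin{itemize}
\item[$(1)$] The sheaf $\omega_X(i)$ is invertible and is generated by $\omega_i$.
\item[$(2)$] $i\in\{-a-1,-a\}$, and $i=-a-1$ if $I=\m$.
\item[$(3)$] If $It\subseteq\tr(\rmK_{\calR'})$, then $L_{1-i}\omega_i$ is a reduction of $I$.
\item[$(4)$] If $\calR$ is nearly Gorenstein, then $i\in\{1,2\}$.
\end{itemize}
\end{lem}

\begin{proof}
Set $K=\rmK_G$ and $K^*=\Hom_G(K,G)$. The ideal $G_+$ has positive height and lies in $\tr(K)$. So $K$ is free of rank one at each of its associated primes, and therefore
$$
\psi(u)v=\psi(v)u\qquad\text{for all }\psi\in K^*\text{ and }u,v\in K. \eqno(*)
$$
Let $V_j\subseteq G_1$ be the $G_0$-module generated by the elements $\psi(u)$ with $\psi\in K^*_{-j}$ and $u\in K_{j+1}$. Then $G_1=\sum_jV_j$. Hence the open sets $U_j=X_0\setminus\mathrm V(V_j)$ cover $X_0$.

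Let $j<j'$, and take such generators $\psi(u)\in V_j$ and $\psi'(v)\in V_{j'}$. By $(*)$ we have $\psi(u)\psi'(v)=\psi(v)\psi'(u)$. The element $\psi'(u)$ has degree $j+1-j'\le0$ and belongs to the proper ideal $\tr(K)$, so it lies in $\m G$. Thus $V_jV_{j'}\subseteq\m G$, and $U_j\cap U_{j'}=\emptyset$. As $X_0$ is connected, there is an integer $i$ such that
$$
U_i=X_0\qquad\text{and}\qquad U_j=\emptyset\ \text{ for all } j\ne i.
$$

$(1)$ Given $\xi\in X_0$, choose $\psi\in K^*_{-i}$ and $u\in K_{i+1}=\omega_i/\omega_{i+1}$ such that $\psi(u)$ does not vanish at $\xi$. By $(*)$, the element $u$ generates the stalk at $\xi$ of the sheaf associated with $K(i+1)$, which is $\omega_X(i)/I\omega_X(i)$. By Nakayama's lemma, one element of $\omega_i$ generates $\omega_X(i)_\xi$. A cyclic canonical module is free, and $X_0$ contains all closed points of $X$. This proves $(1)$.

$(2)$ Since $K_{i+1}\ne(0)$, we have $-a\le i+1$. Let $v\in K_n$, where either $n<i$, or $n=i$ and $I=\m$. Then $\psi(v)=0$ for all $\psi\in K^*_{-i}$; in the second case this holds because $\psi(v)$ is a non-unit of the field $G_0$. Hence $V_iv=(0)$ by $(*)$. The equality $U_i=X_0$ gives $G_+\subseteq\sqrt{V_iG}$, so $V_iG$ contains a non-zerodivisor on $K$. Therefore $v=0$. Thus $-a\ge i$, and $-a\ge i+1$ if $I=\m$.

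$(3)$, $(4)$ An element of $L_{1-j}$ induces a map $K\to G$ of degree $-j$. So the image of $L_{1-j}\omega_j$ in $G_1$ lies in $V_j$. For $j\ne i$, the sections of $\calO_X(1)$ in $L_{1-j}\omega_j$ therefore vanish at every point of $X_0$. Under the hypothesis of $(3)$ we have $I=\sum_jL_{1-j}\omega_j$, and hence $L_{1-i}\omega_i$ generates $\calO_X(1)$. Under the hypothesis of $(4)$ we have $I=L_0\omega_1+L_{-1}\omega_2$, which forces $i\in\{1,2\}$.
\end{proof}

If $\calR'$ is nearly Gorenstein, then its localization $A[t,t^{-1}]$ is Gorenstein, and so is $A$. Thus the following assumption loses nothing in the study of $\calR'$.

\begin{setup}\label{gorsetup}
Assume that $A$ is Gorenstein, and take $\rmK_A=A$. Then $\omega_n$ and $L_n$ are ideals of $A$, and $\omega_X$ is a sheaf of fractional ideals. We set
$$
\fka=\omega_{-a}=(0):_A[\rmK_G]_{-a}\qquad\text{and}\qquad\fkb=I:\fka .
$$
\end{setup}

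Note that $I\subseteq\fka\subseteq\m$. The rings $G$ and $\calR'$ are Gorenstein if and only if $\omega_n=I^{n+a+1}$ for all $n$, and in that case $\fka=I$ and $\fkb=A$. If $I$ has a parameter ideal $Q$ as a reduction and $r=\red_Q(I)$, then
$$
\omega_n=Q^{n+a+1}:I^r\qquad\text{and}\qquad\fka=Q:I^r
$$
by \cite[Theorem 4.1]{HKU}. So for such ideals all the conditions below involve only powers and colons of $Q$ and $I$.

\begin{lem}\label{compute}
In Setup \ref{gorsetup}, assume that $\omega_X(-a)=\fka\calO_X$ and that this sheaf is invertible. Then $L_n=I^{n-a}:\fka$ for all $n$. Moreover, $t^{-1}\in\tr(\rmK_{\calR'})$, and
$$
[\tr(\rmK_{\calR'})]_0=\fka+\fkb,\qquad
[\tr(\rmK_{\calR'})]_1=\bigl(\fka\fkb+(I^2:\fka)+\omega_{1-a}\bigr)t .
$$
\end{lem}

\begin{proof}
By Lemma \ref{sections} (3), we have $L_n=\Gamma(X,(\fka\calO_X)^{-1}(n-a))=I^{n-a}:\fka$. Hence
$$
[\tr(\rmK_{\calR'})]_m=\sum_{s\in\mathbb Z}(I^s:\fka)\,\omega_{m-s-a}\,t^m .
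$$
The terms with $s\le0$ add up to $\omega_{m-a}t^m$, and the terms with $s\ge m+1$ add up to $(I^{m+1}:\fka)t^m$. The cases $m=-1,0,1$ give the assertions.
\end{proof}

The next theorem extends \cite[Proposition 4.3]{EY}, which treats $\m$-primary ideals with $I^2=QI$. As in that proof, we pass from $G$ to $\calR'$ by means of $t^{-1}\in\tr(\rmK_{\calR'})$. In the present generality this membership has to be deduced from Lemma \ref{key}.

\begin{thm}\label{ext}
In Setup \ref{gorsetup}, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR'(I)$ is nearly Gorenstein.
\item[$(2)$] $G(I)$ is nearly Gorenstein.
\item[$(3)$] The ideal $\fka\fkb$ is a reduction of $I$, one has $\omega_n=I^{n+a+1}:\fkb$ for all $n\in\mathbb Z$, and
$$
\m\subseteq\fka+\fkb,\qquad I=\fka\fkb+(I^2:\fka)+(I^2:\fkb).
$$
\end{itemize}
Under these conditions, $\fka\calO_X$ and $\fkb\calO_X$ are invertible, $\omega_X(-a)=\fka\calO_X$, and $L_n=I^{n-a}:\fka$ for all $n\in\mathbb Z$.
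\end{thm}

\begin{proof}
All the assertions hold if $G$ is Gorenstein, so we assume that it is not.

$(1)\Rightarrow(2)$ This follows from Fact \ref{dkt}.

$(2)\Rightarrow(1),(3)$ Let $i$ be as in Lemma \ref{key}. If $i=-a-1$, then $\omega_X(-a-1)$ is generated by $\omega_{-a-1}=A$, so it equals $\calO_X$. Then $\omega_n=I^{n+a+1}$ for all $n$, and $G$ is Gorenstein. Hence $i=-a$, and Lemma \ref{compute} applies. In particular $t^{-1}\in\tr(\rmK_{\calR'})$, and Fact \ref{dkt} gives $(1)$.

Now Lemma \ref{key} (3) shows that $L_{1+a}\omega_{-a}=\fka\fkb$ is a reduction of $I$. Thus $\fka\calO_X\cdot\fkb\calO_X=\calO_X(1)$. So $\fkb\calO_X$ is invertible, and
$$
\omega_X(n)=(\fkb\calO_X)^{-1}(n+a+1).
$$
Lemma \ref{sections} yields $\omega_n=I^{n+a+1}:\fkb$. In particular $\omega_{1-a}=I^2:\fkb$, and the remaining conditions in $(3)$ follow from Lemma \ref{compute}.

$(3)\Rightarrow(1)$ Since $\fka\calO_X\cdot\fkb\calO_X=\calO_X(1)$, both factors are invertible. By Lemma \ref{sections} (3), we have $\omega_n=\Gamma(X,(\fka\calO_X)(n+a))$ for all $n$. Hence $\omega_X(-a)=\fka\calO_X$. Lemma \ref{compute} then shows that $\tr(\rmK_{\calR'})$ contains $t^{-1}$, $\m$, and $It$.
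\end{proof}

\section{Nearly Gorenstein Rees algebras}

We now prove the analogue of the Goto-Shimoda theorem.

\begin{thm}\label{GS}
In Setup \ref{gorsetup}, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein.
\item[$(2)$] $G(I)$ is nearly Gorenstein, and one of the following holds.
\begin{itemize}
\item[$(\mathrm i)$] $a=-1$ and $\fka=\m$.
\item[$(\mathrm{ii})$] $a=-2$ and $\m\fka\subseteq I$.
\item[$(\mathrm{iii})$] $a=-3$ and $I=\m$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{descent} and Fact \ref{cm}, we may assume that $G$ is nearly Gorenstein and $a<0$. Then $\calR$ is Cohen-Macaulay, and Theorem \ref{ext} gives $\omega_n$ and $L_n$. Set
$$
T_0=L_{-1}\omega_1\qquad\text{and}\qquad T_1=L_0\omega_1+L_{-1}\omega_2 .
$$
By Proposition \ref{traces}, the ring $\calR$ is nearly Gorenstein if and only if $\m\subseteq T_0$ and $I=T_1$.

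Let $a=-1$. Then $T_0=\fka$ and $T_1=\fka\fkb+(I^2:\fkb)$, so $\fka=\m$ is necessary. Assume $\fka=\m$. If $\fkb=A$, then $\fka\fkb=I$. Otherwise $\fkb\subseteq\fka$, so that $I^2:\fka\subseteq I^2:\fkb$, and $T_1=I$ by Theorem \ref{ext} (3).

Let $a=-2$. Then $T_0=\fkb$ and $T_1=(I^2:\fka)+\fka\fkb$. The condition $\m\subseteq T_0$ says that $\m\fka\subseteq I$. If it holds, then $\fka\subseteq\fkb$, so that $I^2:\fkb\subseteq I^2:\fka$, and again $T_1=I$.

Let $a\le-3$. Then $\omega_1=\omega_2=A$, and
$$
T_0=I^{-a-1}:\fka\subseteq I^{-a-1}:I=I^{-a-2}.
$$
Thus $\m\subseteq T_0$ forces $a=-3$ and $I=\m$. Conversely, in that case $\fka=\m$ and $L_{-1}=\m^2:\m=\m$, so that $T_0=T_1=\m$.
\end{proof}

The three cases can be merged into one criterion that does not mention $G(I)$.

\begin{cor}\label{criterion}
In Setup \ref{gorsetup}, put $J=I:\m$ and $\calH=\m\calO_X$. Then $\calR(I)$ is nearly Gorenstein but not Gorenstein if and only if it is Cohen-Macaulay and the following conditions hold.
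\begin{itemize}
\item[$(1)$] $\m J$ is a reduction of $I$. In particular, $\calH$ and $J\calO_X$ are invertible.
\item[$(2)$] $\omega_X(1)=\calH$ or $\omega_X(1)=\calH^{-1}$.
\item[$(3)$] $I\subseteq\m J+(I^2:J)$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose first that $\calR$ is Cohen-Macaulay and that $(1)$ and $(2)$ hold. We have $\Gamma(X,\calH)=\m$, since it is a proper ideal containing $\m$. As $\calH(1)=(J\calO_X)^{-1}(2)$, Lemma \ref{sections} gives
$$
\Gamma(X,\calH(1))=I^2:J,\qquad\Gamma(X,\calH^{-1})=A,\qquad\Gamma(X,\calH^{-1}(1))=J.
$$
So the pairs $(\omega_1,\omega_2)$ and $(L_{-1},L_0)$ are $(\m,I^2:J)$ and $(A,J)$ in some order. Hence
$$
[\tr(\rmK_\calR)]_0=\m\qquad\text{and}\qquad[\tr(\rmK_\calR)]_1=\bigl(\m J+(I^2:J)\bigr)t .
$$
Thus $\calR$ is not Gorenstein, and it is nearly Gorenstein if and only if $(3)$ holds.

It remains to check $(1)$ and $(2)$ when $\calR$ is nearly Gorenstein but not Gorenstein. We use Theorem \ref{ext} in each case of Theorem \ref{GS}. In case (i), we have $\fka=\m$ and $\fkb=J$, and $\omega_X(1)=\calH$. In case (ii), we have $\fkb=[\tr(\rmK_\calR)]_0=\m$. Hence $\fka\fkb\subseteq\m J$ and $\omega_X(1)=(\fkb\calO_X)^{-1}=\calH^{-1}$. In case (iii), we have $J=A$ and $\omega_X(3)=\calH=\calO_X(1)$, so that $\omega_X(1)=\calH^{-1}$.
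\end{proof}

We return to an arbitrary Cohen-Macaulay base ring, as in Setup \ref{setup}.

\begin{thm}\label{maxideal}
Let $I=\m$. Then the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(\m)$ is nearly Gorenstein.
\item[$(2)$] Both $A$ and $G(\m)$ are nearly Gorenstein, and either $a\in\{-2,-3\}$, or $a=-1$ and $A$ is Gorenstein.
\end{itemize}
\end{thm}

\begin{proof}
If $A$ is Gorenstein, then $\fka=\m$ and Theorem \ref{GS} applies. Assume that $A$ is not Gorenstein, so that $G$ is not Gorenstein either. By Theorem \ref{descent}, we may assume that $A$ and $G$ are nearly Gorenstein. The integer in Lemma \ref{key} is then $i=-a-1$, and Lemma \ref{key} (4) gives $(1)\Rightarrow(2)$.

Conversely, let $i\in\{1,2\}$. Then $\calR$ is Cohen-Macaulay and $\omega_1=\omega_i=\rmK_A$. Since $\omega_i$ generates $\omega_X(i)$, we have $\omega_j=\m^{j-i}\rmK_A$ for $j\gg0$. Every $\varphi\in\Hom_A(\rmK_A,A)$ has its image in $\m$, and therefore belongs to $L_{1-i}\subseteq L_{-1}$. Hence $L_{-1}\omega_1=L_{1-i}\omega_i=\tr(\rmK_A)=\m$, and $(1)$ follows from Proposition \ref{traces}.
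\end{proof}

\begin{prop}\label{intclosed}
Assume that $\calR(I)$ is nearly Gorenstein, that $a=-1$, and that $I$ is integrally closed. Then $A$ is Gorenstein.
\end{prop}

\begin{proof}
Suppose not. By Theorem \ref{descent}, both $A$ and $G$ are nearly Gorenstein but not Gorenstein. In particular $A$ is generically Gorenstein, and we may regard $\rmK_A$ and the $L_n$ as fractional ideals. By Lemma \ref{key}, we have $i=1$ and $L_0\omega_1\calO_X=\calO_X(1)$, so that $L_0\calO_X=\omega_X^{-1}$. Since $\m\subseteq L_{-1}\omega_1$ and $L_{-1}\rmK_A\subseteq\m$, we get
$$
\m\cdot L_0\rmK_A\subseteq(L_{-1}\rmK_A)(L_0\omega_1)\subseteq\m I.
$$
Thus $L_0\rmK_A$ is integral over $I$, and so is contained in $I$. It follows that $\rmK_A\subseteq\Gamma(X,\omega_X(1))=\omega_1$. This contradicts $a=-1$.
\end{proof}

The following theorem contains the classifications in \cite[Theorems 1.2 and 3.14]{EY}. The first of these assumes that $A$ is regular, and the second that $A$ is Gorenstein and $I$ is integrally closed.

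\begin{thm}\label{dim2}
Let $d=2$, and assume that $A$ is Gorenstein or that $I$ is integrally closed. Then the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein but not Gorenstein.
\item[$(2)$] Either $\rme(A)=2$ and $I=\m$, or $A$ is regular and $I=(x^2,xy,y^{n+1})$, where $\m=(x,y)$ and $n\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Set $J=I:\m$. The second alternative in $(2)$ says that $A$ is regular, $I=\m J$, and $\rmo(J)=1$. So we may replace $A$ by $A[u]_{\m A[u]}$ and assume that $k$ is infinite. Let $Q$ be a minimal reduction of $I$.

$(2)\Rightarrow(1)$ If $\rme(A)=2$, then $G(\m)$ is a quadric hypersurface with $a=-1$, and Theorem \ref{GS} applies. For the regular case, see \cite[Theorem 1.2]{EY}, or Proposition \ref{family} and Corollary \ref{onerees} below.

$(1)\Rightarrow(2)$ If $I=Q$, then $G$ is a polynomial ring over $A/Q$, and it is generically Gorenstein by Theorem \ref{descent}. Then $A$ and $\calR$ are Gorenstein, a contradiction. Hence $\red_Q(I)=1$ and $a=-1$, and $A$ is Gorenstein in either case by Proposition \ref{intclosed}. Theorem \ref{GS} gives $Q:I=\fka=\m$, that is, $\ell_A(I/Q)=1$. If $I=\m$, then $\rme(A)=\ell_A(A/Q)=2$.

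Let $I\ne\m$. Then $J$ is $\m$-primary, and $J\calO_X=\omega_X^{-1}$ by Theorem \ref{ext}. As $\dim X_0=1$, two elements $f,g\in J$ generate this sheaf. The Koszul complexes on $f,g$ and on the generators of $Q$ give exact sequences
\begin{gather*}
0\to\omega_X\to\calO_X^{\oplus2}\to J\calO_X\to0,\\
0\to\omega_X(j-1)\to\omega_X(j)^{\oplus2}\to\omega_X(j+1)\to0 .
\end{gather*}
By Fact \ref{cm}, we get $J=(f,g)$ and $\omega_{j+1}=Q\omega_j$ for $j\ge1$. Thus $I^2:J=\omega_2=\m Q$, and Corollary \ref{criterion} shows that $I=\m J$. Since $f,g$ is a regular sequence, there is an exact sequence
$$
0\to A\xrightarrow{\ (g,-f)\ }\m\oplus\m\to I\to0 .
$$
Hence $\mu_A(I)\ge2\mu_A(\m)-1$, and $\mu_A(I)=2\mu_A(\m)$ if $J\subseteq\m^2$. As $\mu_A(I)\le3$, we conclude that $A$ is regular and $\rmo(J)=1$.
\end{proof}

\begin{ex}
The assumption in Theorem \ref{dim2} cannot be dropped. Let $A$ be the fourth Veronese subring of $k[[x,y]]$, so that $\rmK_A=Ax^2+Axy+Ay^2$. Let $I=(x^4,x^2y^2,y^4)$ and $Q=(x^4,y^4)$. Then $I^2=QI$, and $\calR$ is Cohen-Macaulay. Duality over $\calR'(Q)$ gives $\omega_1=Q\rmK_A:_{\rmK_A}I=Ax^2+Ay^2$, and $\omega_{j+1}=Q\omega_j$ for $j\ge1$ as above. Since $\rmK_A\omega_1=\m$ and $\omega_1^2=I$, we have $\rmK_A\subseteq L_{-1}$ and $\omega_1\subseteq L_0$. Hence $\calR(I)$ is nearly Gorenstein, although $A$ is not Gorenstein.
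\end{ex}

\section{Blow-up algebras over regular local rings}

\begin{setup}
In this section $A$ is regular, and we no longer assume in advance that $G$ is Cohen-Macaulay. Let $Y=\Proj\calR(\m)$, with closed fiber $Y_0=\mathbb P^{d-1}_k$. We write $\calH$ both for $\m\calO_Y$ and for $\m\calO_X$.
\end{setup}

If $W$ is the blow-up of an ideal of height at least two, we regard $\omega_W$ as the sheaf of fractional ideals that agrees with $\calO_W$ off the exceptional locus. For $W=X$ this is the convention of Setup \ref{gorsetup}. We use the following standard facts about a morphism $\pi:W\to W'$ of such blow-ups (see \cite[Section 2]{HS} for background).
\begin{itemize}
\item[(a)] One has $\pi_*\omega_W\subseteq\omega_{W'}$, with equality where $\pi$ is an isomorphism.
\item[(b)] If $W$ and $W'$ are Cohen-Macaulay and $\mathbf R\pi_*\calO_W=\calO_{W'}$, then $\mathbf R\pi_*\omega_W=\omega_{W'}$.
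\item[(c)] Let $W'$ be regular and let $\pi$ be the blow-up of an ideal $\calJ$. Above a point where $\calJ$ is generated by a regular sequence of length $c$, one has $\omega_W=\omega_{W'}\cdot(\calJ\calO_W)^{1-c}$.
\end{itemize}
In particular $\omega_Y=\calH^{1-d}$. For $j>-d$, the sheaf $\calH^j$ is acyclic on $Y$, and $\Gamma(Y,\calH^j)=\m^j$.

\begin{thm}\label{order}
Assume that $\calR(I)$ is nearly Gorenstein but not Gorenstein. Then $\m(I:\m)$ is a reduction of $I$. Moreover, either $\rmo(I)=d$ and $\omega_X(1)=\calH$, or $\rmo(I)=d-2$ and $\omega_X(1)=\calH^{-1}$.
\end{thm}

\begin{proof}
By Corollary \ref{criterion}, the first assertion holds and $\omega_X(1)=\calH^{\pm1}$. As $\m\calO_X$ is invertible, there is a proper birational morphism $X\to Y$. It is an isomorphism over the generic point of $Y_0$, whose local ring is the valuation ring of the order function. There $\omega_X$ agrees with $\omega_Y=\calH^{1-d}$. Comparing values, we obtain $1-d+\rmo(I)=\pm1$.
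\end{proof}

\begin{prop}\label{family}
Let $I=f\m^{\ell-s}+\m^n$, where $1\le s=\rmo(f)<\ell<n$. Then $\calR(I)$ is Cohen-Macaulay. It is nearly Gorenstein but not Gorenstein if and only if $\ell\in\{d-2,d\}$.
\end{prop}

\begin{proof}
The ideal $I$ is a multiple of $\m$. Hence $I=\m(I:\m)$, and there is a morphism $\pi:X\to Y$, which is the blow-up of
$$
\calJ=\calH^{-\ell}I\calO_Y=f\calH^{-s}+\calH^{n-\ell}.
$$
The two summands define the strict transform of $\mathrm V(f)$ and a multiple of $Y_0$. So $\calJ$ is locally a complete intersection of codimension two. Therefore $X$ is Cohen-Macaulay, $\mathbf R\pi_*\calO_X(m)=I^m\calO_Y$ for $m\ge0$, and $\omega_X(1)=\calH^{\ell+1-d}$ by (c).

Fix $m\ge0$ and put $b_j=j(\ell-s)+(m-j)n$, so that $I^m=\sum_{j=0}^mf^j\m^{b_j}$. The standard resolution of a power of a complete intersection of codimension two gives an exact sequence
$$
0\to\bigoplus_{j=0}^{m-1}\calH^{b_j-s}\to\bigoplus_{j=0}^{m}\calH^{b_j}\xrightarrow{\ (f^j)\ }I^m\calO_Y\to0
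$$
on $Y$. All exponents are non-negative, and $\ell+1-d>-d$. Hence $\Gamma(X,\calO_X(m))=I^m$, and both $\calO_X(m)$ and $\omega_X(m+1)=\calH^{\ell+1-d}(m)$ are acyclic. By Fact \ref{cm}, the ring $\calR$ is Cohen-Macaulay. Now apply Corollary \ref{criterion}.
\end{proof}

The next corollary applies, for instance, to the ideals with the same integral closure as $(x_1^{n_1},\ldots,x_d^{n_d})$, where $\m=(x_1,\ldots,x_d)$. That $\calR(\m^{d-2})$ is nearly Gorenstein was announced in \cite[Remark 3.15]{EY}.

\begin{cor}\label{onerees}
Let $I$ be an $\m$-primary ideal with exactly one Rees valuation.
\begin{itemize}
\item[$(1)$] $\calR'(I)$, or equivalently $G(I)$, is nearly Gorenstein but not Gorenstein if and only if $I=\m^\ell$ for some $\ell\ge2$ dividing $d$ or $d-2$.
\item[$(2)$] $\calR(I)$ is nearly Gorenstein but not Gorenstein if and only if $I=\m^d$, or $d\ge3$ and $I=\m^{d-2}$.
\end{itemize}
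\end{cor}

\begin{proof}
The closed fiber of the normalization $\overline X$ of $X$ is supported on a single prime divisor. So the invertible ideals of $\calO_{\overline X}$ that are trivial off the closed fiber are totally ordered.

Suppose that $\m\calO_X$ is invertible. As in the proof of Theorem \ref{order}, this prime divisor then corresponds to the order valuation. With $\ell=\rmo(I)$, the inclusion $I\calO_X\subseteq\m^\ell\calO_X$ of invertible sheaves becomes an equality on $\overline X$, and hence is an equality. If $G$ is Cohen-Macaulay, then Lemma \ref{sections} gives $I=\m^\ell$.

If $\calR$ is nearly Gorenstein but not Gorenstein, then $\m\calO_X$ is invertible by Corollary \ref{criterion}. Suppose that $G$ is nearly Gorenstein but not Gorenstein. Then $\fka+\fkb=\m$, and $\fka\calO_{\overline X}$ and $\fkb\calO_{\overline X}$ are comparable. So one of $\fka$ and $\fkb$ is a reduction of $\m$, and therefore equals $\m$. Again $\m\calO_X$ is invertible.

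We may thus assume $I=\m^\ell$. Then $X=Y$, the ring $\calR$ is Cohen-Macaulay, and $\omega_X(n)=\calH^{n\ell+1-d}$. Assertion $(2)$ follows from Corollary \ref{criterion}. Further, $\fka=\m^j$ and $\fkb=\m^{\ell-j}$, where $1\le j\le\ell$ and $j\equiv1-d \pmod\ell$. The ring $G$ is Gorenstein if and only if $j=\ell$. For $j<\ell$, Theorem \ref{ext} shows that it is nearly Gorenstein if and only if $j\in\{1,\ell-1\}$. This proves $(1)$.
\end{proof}

We turn to dimension three, for which we need two preparations.

\begin{fact}[{\cite{Zarzuela}; see also \cite{HH}}]\label{ad1}
Let $B$ be a Cohen-Macaulay local ring with infinite residue field. Let $\fkc$ be an ideal of height $h\ge2$ which is generically a complete intersection, has analytic spread $h+1$, and has reduction number at most one. If $\depth B/\fkc\ge\dim B/\fkc-1$, then $\calR(\fkc)$ is Cohen-Macaulay.
\end{fact}

\begin{lem}\label{koszul}
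Let $d=3$, and let $J$ be an ideal such that $\calH$ and $\calN=J\calO_X$ are invertible on $X$. Let $\calL$ be an invertible sheaf with $\rmH^1(X,\calL)=\rmH^2(X,\calL\calN^{-1})=(0)$.
\begin{itemize}
\item[$(1)$] Let $\fkq\subseteq J$ be generated by three elements, with $\fkq\calO_X=\calN$. Then $\calL\calN^j$ is acyclic for $j\ge0$, and $\Gamma(X,\calL\calN^{j+1})=\fkq\,\Gamma(X,\calL\calN^j)$ for $j\ge1$.
\item[$(2)$] Let $x\in\m$ and $f,g\in J$ satisfy $\calH\calN=x\calN+(f,g)\calH$. If $\rmH^1(X,\calL\calH\calN^{-1})=(0)$, then
$$
\Gamma(X,\calL\calH\calN)=x\,\Gamma(X,\calL\calN)+(f,g)\,\Gamma(X,\calL\calH).
$$
\end{itemize}
\end{lem}

\begin{proof}
Since $\dim X_0\le2$, coherent sheaves on $X$ have no cohomology in degrees above two. Let $0\to\calF_3\to\calF_2\to\calF_1\to\calF_0\to0$ be an exact sequence of coherent sheaves. Then $\rmH^1(\calF_0)$ vanishes if $\rmH^1(\calF_1)$ and $\rmH^2(\calF_2)$ do, and $\Gamma(\calF_1)\to\Gamma(\calF_0)$ is surjective if $\rmH^1(\calF_2)$ and $\rmH^2(\calF_3)$ vanish.

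$(1)$ For $j\ge-1$, the sheaf $\calL\calN^j$ is a quotient of a sum of copies of $\calL\calN^{-1}$, so $\rmH^2(X,\calL\calN^j)=(0)$. The assertions follow by induction on $j\ge0$ from the exact Koszul complexes
$$
0\to\calL\calN^{j-2}\to(\calL\calN^{j-1})^{\oplus3}\to(\calL\calN^j)^{\oplus3}\to\calL\calN^{j+1}\to0 .
$$

$(2)$ The section $(x,f,g)$ of $\calH\oplus\calN\oplus\calN$ vanishes nowhere. Use its Koszul complex
\[
0\to\calL\calN^{-1}\to\calL^{\oplus2}\oplus\calL\calH\calN^{-1}\to\calL\calN\oplus(\calL\calH)^{\oplus2}\to\calL\calH\calN\to0 . \qedhere
\]
\end{proof}

For $d=2$, the ideals $(x^2,xy,y^{n+1})$ are the products $\m J$ in which $J$ is $\m$-primary, $\calR(J)$ is Gorenstein, and $\rmo(J)=1$. The following is the counterpart for $d=3$. In this dimension, the $\m$-primary ideals $J$ with Gorenstein Rees algebra are the good ideals of \cite{GIW}, that is, $J^2=\fkq J$ and $J=\fkq:J$ for a minimal reduction $\fkq$.

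\begin{thm}\label{dim3}
Let $(A,\m)$ be a three-dimensional regular local ring with infinite residue field, and let $I$ be an $\m$-primary ideal. Then the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\calR(I)$ is nearly Gorenstein but not Gorenstein.
\item[$(2)$] Either $I=\m$, or $I=\m J$ for an $\m$-primary ideal $J$ such that $\calR(J)$ is Gorenstein, $\rmo(J)=2$, and $\m J=xJ+(f,g)\m$ for some $x\in\m$ and $f,g\in J$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Set $J=I:\m$ and $\calN=J\calO_X$. By Theorem \ref{order}, we have $\calH\calN=\calO_X(1)$ and $\rmo(J)=\rmo(I)-1\in\{0,2\}$. If $\rmo(J)=0$, then $I=\m$. Let $\rmo(J)=2$. Then $\omega_X(1)=\calH$, that is, $\omega_X=\calN^{-1}$. Also $\Gamma(X,\calN)=J$ by Lemma \ref{sections}. By Fact \ref{cm}, the sheaves $\calO_X$, $\calN^{-1}$, and $\calH$ are acyclic.

Let $\fkq$ be a minimal reduction of $J$. Lemma \ref{koszul} (1) with $\calL=\calO_X$ shows that $\calN^j$ is acyclic and $\Gamma(X,\calN^j)=\fkq^{j-1}J=J^j$ for $j\ge1$. In particular $J^2=\fkq J$, so $\calR(J)$ is Cohen-Macaulay. Let $\phi:X\to Z=\Proj\calR(J)$ be the natural morphism. Taking $j\gg0$, we see that $\mathbf R\phi_*\calO_X=\calO_Z$. By (b) and the projection formula, $\omega_Z=\phi_*\calN^{-1}=\calO_Z(-1)$. Hence $\rmK_{\calR(J)}=\bigoplus_{n\ge1}J^{n-1}t^n$, and $\calR(J)$ is Gorenstein.

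The sheaf $\calH$ is the ideal of $X_0$ and is acyclic, so $\Gamma(X_0,\calO_{X_0})=k$. Suppose that $\calN^{-1}|_{X_0}$ has a nonzero global section $\sigma$. Then $h\sigma$ is a nonzero constant for some $h\in J$. Thus $h$ generates $\calN$, and $J=hA$, which is impossible. The exact sequence
$$
0\to\calH\calN^{-1}\to\calN^{-1}\to\calN^{-1}|_{X_0}\to0
$$
now gives $\rmH^1(X,\calH\calN^{-1})=(0)$. Since $\dim X_0=2$ and $k$ is infinite, we can choose sections $x\in\m$ of $\calH$ and $f,g\in J$ of $\calN$ with no common zero on $X_0$, and hence none on $X$. Lemma \ref{koszul} (2) yields
$$
I=\Gamma(X,\calH\calN)=xJ+(f,g)\m\subseteq\m J\subseteq I .
$$

$(2)\Rightarrow(1)$ The case $I=\m$ is contained in Corollary \ref{onerees}. Let $I=\m J$, and set $Z=\Proj\calR(J)$ and $\calN=J\calO_X$. Then $X$ is a closed subscheme of $Y\times_AZ$. The projection $\phi:X\to Z$ is the blow-up of $\m\calO_Z$, and the projection $\pi:X\to Y$ is the blow-up of $\calJ=\calH^{-2}J\calO_Y$. As $\rmo(J)=2$, the zero set of $\calJ$ is a proper closed subset of $Y_0=\mathbb P^2_k$. As $\calR(J)$ is Gorenstein, we have $\omega_Z=\calO_Z(-1)$, and $J^2=\fkq J$ for a minimal reduction $\fkq$ of $J$.

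\begin{claim}\label{c1}
The ideal $\calJ$ is generated by two elements at every non-closed point of $Y_0$. The ideal $\m\calO_Z$ is invertible at every generic point of the closed fiber $Z_0$ of $Z$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
We apply Nakayama's lemma to $\m J=xJ+(f,g)\m$. At a point of $Y$ where the section $x$ of $\calH$ vanishes, it gives $J\calO_Y=(f,g)\calO_Y$. So the closed subset of $Y_0$ where this equality fails misses a line, and is therefore finite. At a point of $Z$ where the sections $f$ and $g$ of $\calO_Z(1)$ vanish, it gives $\m\calO_Z=x\calO_Z$. Every irreducible component of $Z_0$ is a projective surface, and so contains such a point.
\end{proof}

\begin{claim}\label{c2}
The scheme $X$ is Cohen-Macaulay, $\mathbf R\pi_*\calO_X=\calO_Y$, and $\omega_X=\calN^{-1}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Let $B$ be the local ring of $Y$ at a closed point of $\mathrm V(\calJ)$, and set $\fkc=\calJ B$. Then $B$ is regular of dimension three, $\height\fkc\ge2$, and $\fkc^2=\fkq'\fkc$, where $\fkq'=\calH^{-2}\fkq B$ has three generators. We show that $\calR(\fkc)$ is Cohen-Macaulay. If $\height\fkc=3$, this follows from Fact \ref{cm} and the paragraph after it. If $\height\fkc=2$, then $\fkc$ is generically a complete intersection by Claim \ref{c1}. When its analytic spread is three, Fact \ref{ad1} applies. When it is two, a minimal reduction of $\fkc$ is an unmixed complete intersection which agrees with $\fkc$ at its minimal primes, and so equals $\fkc$. Thus $\calR(\fkc)$ is Cohen-Macaulay in all cases, and Fact \ref{cm} gives the first two assertions.

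It is now enough to compare $\omega_X$ and $\calN^{-1}$ at a point $\eta\in X$ of codimension one. Off $X_0$ both equal $\calO_X$, so let $\eta\in X_0$. If $\pi(\eta)$ is not closed, then Claim \ref{c1} and (c) give $\omega_X=\calH^{-2}(\calJ\calO_X)^{-1}=\calN^{-1}$ at $\eta$. If $\pi(\eta)$ is closed, then $\phi$ is finite on the surface $\overline{\{\eta\}}$, so $\phi(\eta)$ is a generic point of $Z_0$. By Claim \ref{c1}, the map $\phi$ is an isomorphism there, and $\omega_X=\omega_Z=\calN^{-1}$ at $\eta$.
\end{proof}

Let $i\ge0$. By Claim \ref{c2} and (b), the sheaves $\calH^i$ and $\calH^i\calN^{-1}$ on $X$ have the same cohomology as $\calH^i$ and $\calH^{i-2}$ on $Y$. So they are acyclic, and $\Gamma(X,\calH^i)=\m^i$. By (a),
$$
J\subseteq\Gamma(X,\calN)=\Gamma(X,\omega_X\calN^2)\subseteq\Gamma(Z,\omega_Z(2))=J .
$$
We apply Lemma \ref{koszul} with $\calL=\calH^i$. Part (2) and induction on $i$ give $\Gamma(X,\calH^i\calN)=\m^iJ$. Part (1) then shows that $\calH^i\calN^j$ is acyclic and $\Gamma(X,\calH^i\calN^j)=\m^iJ^j$ for all $i,j\ge0$. Since $\calO_X(n)=\calH^n\calN^n$ and $\omega_X(n+1)=\calH^{n+1}\calN^n$, the ring $\calR$ is Cohen-Macaulay by Fact \ref{cm}. Finally, $I=\m(I:\m)$ and $\omega_X(1)=\calH$, so Corollary \ref{criterion} gives $(1)$.
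\end{proof}

\begin{ex}
Let $A=k[[x,y,z]]$ with $k$ infinite.
\begin{itemize}
\item[$(1)$] For $n\ge1$, the ideal $J=(x,y,z^n)^2$ is good of order two, and $\m J=zJ+(x^2,y^2)\m$. Hence $\calR(\m J)$ is nearly Gorenstein.
\item[$(2)$] By Proposition \ref{family}, the Rees algebra of $I=x^2\m+\m^5$ is nearly Gorenstein but not Gorenstein. It is not normal, since $xy^3\notin I$ and $(xy^3)^2\in I^2$. So the normality statement in \cite[Theorem 1.2]{EY} does not extend to dimension three.
\end{itemize}
\end{ex}

\begin{rem}\label{open}
Two points remain open here. First, when $A$ is not Gorenstein and $I\ne\m$, we have no converse to Theorem \ref{descent} in the style of Theorems \ref{GS} and \ref{maxideal}. Second, in Theorems \ref{dim2} and \ref{dim3} the reduction $\m(I:\m)$ of Corollary \ref{criterion} is equal to $I$, and we do not know whether this holds in every dimension.
\end{rem}

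\end{document}
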